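\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Equality of the bulk and edge Hall conductances\\ without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

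\begin{document}
\maketitle

\begin{abstract}
For any short range Hamiltonian on $\Z^2$, the distance of the energy-resolved
edge Hall conductance from a quantized value is at most a universal constant
times the longitudinal conductance. At a Fermi energy where the latter vanishes,
the edge conductance is quantized, and it equals the bulk index whenever that is
defined. We deduce that the time-averaged edge conductance of Elgart, Graf and
Schenker equals the bulk conductance as soon as the Fermi projections are
Hilbert--Schmidt between separated cones, with locally square integrable norm.
For ergodic operators this asks only for a finite second moment, integrated over
the Fermi energy. An example shows that no larger Schatten class will do.
\end{abstract}

\section{Introduction}

The Hall conductance of independent electrons in the plane can be computed in
the bulk or along an edge. The two results, $\sigma_B$ and $\sigma_E$, agree
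when the Fermi energy lies in a spectral gap \cite{KRS,EG}. By a theorem of
Elgart, Graf and Schenker \cite{EGS}, they also agree when it lies in an
interval of dynamically localized states. In experiments, a plateau is
recognized by another property, the vanishing of the longitudinal conductance.
We show that this property, at the Fermi energy alone, can take the place of
localization. We then extend the theorem of \cite{EGS} to a hypothesis which is
optimal in the scale of Schatten classes. All operators are deterministic unless
stated otherwise.

Let $H_B$ be self-adjoint on $\ell^2(\Z^2)$, with arbitrary real diagonal and
\begin{equation}\label{short}
 |H_B(x,y)|\le C_n|x-y|^{-n}\qquad(x\ne y,\ n=1,2,\dots).
\end{equation}
Samples with an edge at height $-a$ are described by self-adjoint operators
$H_a$, $a=1,2,\dots$, which obey \eqref{short} uniformly in $a$ and satisfy
\begin{equation}\label{edge}
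 H_a(x,y)=0\ \text{ unless }x_2,y_2\ge-a,\qquad
 \lim_{a\to\infty}H_a(x,y)=H_B(x,y).
\end{equation}
This covers the boundary conditions of \cite{EGS}, after extension by zero.
Conditions (\ref{short}, \ref{edge}) are in force throughout. We write
$\Lambda_j$ for the indicator function of $\{x_j<0\}$, $P_\lambda$ and
$E_\lambda$ for the spectral projections of $H_B$ onto $(-\infty,\lambda)$ and
$\{\lambda\}$, $R_a(z)$ and $R_B(z)$ for the resolvents $(H-z)^{-1}$, and
$\norm{\cdot}_q$ for the Schatten norms.

Let $p=(-\frac12,-\frac12)$ and $U(x)=\e^{\im\arg(x-p)}$. Whenever
$[P_\lambda,U]$ is compact, the bulk conductance is defined by
\cite{ASS,BES}
\begin{equation}\label{bulk}
 2\pi\sigma_B(\lambda)=\Ind(UP_\lambda U^*,P_\lambda),
\end{equation}
the Fredholm index of $P_\lambda UP_\lambda$ on the range of $P_\lambda$.

We recall the result of \cite{EGS}. For real $\rho$ with
$\rho'\in C_0^\infty(\R)$ let
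\begin{equation}\label{sigmaT}
 \sigma_E[\rho,T]=\lim_{a\to\infty}-\frac\im2\tr\rho'(H_a)
 \Bigl\{[H_a,\Lambda_1],\
 \frac1T\int_0^T\e^{\im H_at}\Lambda_2\e^{-\im H_at}\di t\Bigr\},
\end{equation}
where the time average is read as $\Lambda_2$ for $T=0$. The two edge
conductances introduced there are
\begin{equation}\label{sigma12}
 \sigma_E^{(1)}=\sigma_E[\rho,0]
 +\sum_\lambda\rho'(\lambda)\Im\tr E_\lambda\Lambda_1H_B\Lambda_2E_\lambda,
 \qquad
 \sigma_E^{(2)}=\lim_{T\to\infty}\sigma_E[\rho,T].
\end{equation}
Suppose that the hopping decays exponentially, that the eigenvalues in an open
interval $\Delta$ have finite multiplicity, and that for some $\mu>0$, $\nu\ge0$
\begin{equation}\label{loc}
 \sup_g\sum_{x,y}|g(H_B)(x,y)|\,(1+|x|)^{-\nu}\e^{\mu|x-y|}<\infty,
\end{equation}
where $g$ ranges over the Borel functions with $|g|\le1$ that are constant on
either side of $\Delta$. Then \eqref{bulk} is constant on $\Delta$ and coincides
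with the Kubo--St\v reda formula \cite[Appendix]{EGS}, and
$\sigma_E^{(1)}=\sigma_E^{(2)}=\sigma_B$ if $\rho$ falls from $1$ to $0$ inside
$\Delta$ \cite[Theorem 1]{EGS}.

To speak of a single Fermi energy $\lambda$ we set, for $z=\lambda+\im\eta$ with
$\eta>0$,
\begin{equation}\label{sigmaz}
 \sigma_E(z)=\lim_{a\to\infty}\frac{\im\eta}{\pi}
 \tr\Lambda_2R_a(z)[H_a,\Lambda_1]R_a(\bar z).
\end{equation}
Without the cutoff $\Lambda_2$ this is formally the usual expression
$-\im\tr\rho'(H_a)[H_a,\Lambda_1]$, with $-\rho'$ the Lorentzian of width $\eta$
at $\lambda$. It is also the energy-resolved form of \eqref{sigmaT} at times of
order $1/\eta$, see Lemma~\ref{lem:abel}.

The longitudinal conductance is measured between cones. For $m$ a multiple of
$12$, let $\chi_j$, $j\in\Z/m\Z$, be the indicator function of the sector
$2\pi j/m\le\arg(x-p)<2\pi(j+1)/m$. Two sectors are \emph{distant} if they are
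neither equal nor adjacent. Put
\begin{equation}\label{seminorm}
 |X|_m^2=\sum_{i,j\ \mathrm{distant}}\norm{\chi_iX\chi_j}_2^2,\qquad
 G_m(z)=\eta^2|R_B(z)|_m^2,\qquad G=G_{12}.
\end{equation}
The number of $x$ for which $x$ and $x+b$ lie in distant sectors is between
$c|b|^2$ and $C_m|b|^2$. For a covariant random operator we therefore have
\begin{equation}\label{mean}
 \E\,|X|_m^2\asymp\sum_x|x|^2\,\E|X(0,x)|^2 .
\end{equation}
In particular $\E\,G_m(z)$ is comparable to the Kubo--Greenwood conductivity
$\sigma_{11}+\sigma_{22}$ at broadening $\eta$, in the form used in \cite{AG}.

\begin{theorem}\label{thm1}
\begin{itemize}
\item[i)] The limit \eqref{sigmaz} exists and depends only on $H_B$. With an
absolute constant $C$,
\begin{equation}\label{main}
 \dist\bigl(2\pi\sigma_E(z),\Z\bigr)\le C\,G(z),\qquad
 |\eta\,\partial_\eta\sigma_E(z)|\le C\,G(z).
\end{equation}
\item[ii)] If $G(\lambda+\im\eta)\to0$ as $\eta\downarrow0$, then
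$\sigma_E(\lambda):=\lim_{\eta\downarrow0}\sigma_E(\lambda+\im\eta)$ exists and
$2\pi\sigma_E(\lambda)\in\Z$.
\item[iii)] If $[P_\lambda,U]$ is compact, and $\eta_k\downarrow0$ is such that
$G_m(\lambda+\im\eta_k)\to0$ for every $m$, then for large $k$
\[
 |\sigma_E(\lambda+\im\eta_k)-\sigma_B(\lambda)|\le C\,G(\lambda+\im\eta_k).
\]
\end{itemize}
\end{theorem}

For the conductances \eqref{sigma12} we replace \eqref{loc} by the condition
\begin{equation}\label{H}
 \int_I|P_\lambda|_m^2\di\lambda<\infty\qquad
 \text{for all compact intervals }I\subset\Delta\text{ and all }m.
\end{equation}

\begin{theorem}\label{thm2}
Assume \eqref{H}, and let $\rho'\in C_0^\infty(\Delta)$.
\begin{itemize}
\item[i)] For almost every $\lambda\in\Delta$, both $\sigma_E(\lambda)$ and
$\sigma_B(\lambda)$ are defined and they are equal. The function $\sigma_B$ is
locally integrable on $\Delta$, the limit $\sigma_E^{(2)}$ exists, and
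\[
 \sigma_E^{(2)}=-\int\rho'(\lambda)\,\sigma_B(\lambda)\di\lambda .
\]
\item[ii)] If moreover the spectrum in $\Delta$ is pure point, with finite
multiplicities, and
\begin{equation}\label{major}
 \sum_{\lambda\in\Delta}
 \norm{(1-E_\lambda)\Lambda_2E_\lambda[H_B,\Lambda_1]}_1<\infty,
\end{equation}
then the series in \eqref{sigma12} converges absolutely and
$\sigma_E^{(1)}=\sigma_E^{(2)}$.
\end{itemize}
\end{theorem}

\begin{remark}
i.) Condition \eqref{loc} implies both \eqref{H} and \eqref{major}, see
Section~\ref{sec:bound}. Thus Theorem~\ref{thm2} contains the theorem of
\cite{EGS}. For \eqref{H} it is enough that
$|P_\lambda(x,y)|\le C(1+|x|)^\nu|x-y|^{-s}$ for some $s>\nu+2$.

ii.) Part (i) allows infinitely degenerate eigenvalues, continuous spectrum, and
transitions between plateaus inside $\Delta$. The additional hypotheses in (ii)
concern only the series over bound states that defines $\sigma_E^{(1)}$.

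iii.) For ergodic operators, \eqref{mean} shows that \eqref{H} holds almost
surely if
\[
 \int_I\sum_x|x|^2\,\E|P_\lambda(0,x)|^2\di\lambda<\infty
\]
for all compact $I\subset\Delta$. Finiteness of the integrand is the condition
under which Bellissard, van Elst and Schulz-Baldes \cite{BES} identify the Chern
number with \eqref{bulk}. If it is finite at a single energy $\lambda$, and the
Kubo--Greenwood conductivity vanishes there, then Theorem~\ref{thm1}(iii),
applied along subsequences, gives
$\sigma_E(\lambda+\im\eta)\to\sigma_B(\lambda)$ in probability.

iv.) Subdiffusive transport suffices. More precisely, \eqref{H} holds if
$\int_1^\infty|g(H_B)\e^{-\im tH_B}|_m^2\,t^{-2}\di t<\infty$ for all $m$ and
$g\in C_0^\infty(\Delta)$. This follows from Plancherel's theorem:
$g(H_B)\e^{-\im tH_B}$ is the Fourier transform of
$\partial_\lambda P_\lambda g(H_B)$, while $P_\lambda(1-g(H_B))$ is a fixed
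smooth function of $H_B$ for $\lambda\in I$ if $g=1$ near $I$.
\end{remark}

The extensions of \cite{EGS} known to us retain a localization hypothesis.
Taarabt \cite{Ta} treats continuum models with sub-exponential dynamical
localization. Bols, Schenker and Shapiro \cite{BSS} replace the exponential in
\eqref{loc} by decay faster than any power, and cover the $\Z_2$ index as well.
Ammari and Qiu \cite{AQ} consider finite samples in the Aizenman--Molchanov
regime. Under hypotheses like those of \cite{BSS}, Becker and Yang \cite{BY}
prove that the edge spectrum has an absolutely continuous part, a question that
we do not address. Cornean, Moscolari and Teufel \cite{CMT} relate the edge
current to the bulk magnetization without any gap, and recover the quantized
equality when there is one. Moment conditions on $P_\lambda$ appear in
\cite{BES,GKS}, for the bulk conductance.

One would like to drop \eqref{H} and assume only that $\sigma_B$ is defined.
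This is not possible, and in fact the exponent $2$ in \eqref{seminorm} cannot be
raised at all.

\begin{theorem}\label{thm3}
Let $\Delta=(-1,1)$. There is a bounded $H_B$ of finite range, which is a direct
sum of finite matrices, with the following properties.
\begin{itemize}
\item[i)] $\sup_{\lambda\in\Delta}\norm{\chi_iP_\lambda\chi_j}_q<\infty$ for all
$q>2$, all $m$ and all distant $i,j$. On $\Delta$, $\sigma_B$ is defined and
vanishes.
\item[ii)] $\limsup_{\eta\downarrow0}\sigma_E(\lambda+\im\eta)=\infty$ for every
$\lambda\in\Delta$, and $\limsup_{T\to\infty}\sigma_E[\rho,T]=\infty$ for every
$\rho$ with $0\not\equiv\rho'\in C_0^\infty(\Delta)$ and $\rho'\le0$. The latter
remains true if the time average in \eqref{sigmaT} is taken over $[-T,T]$.
\end{itemize}
\end{theorem}

The proofs rest on the observation that $2\pi\sigma_E(z)$ is the flow, in the
sense of Kitaev \cite{Ki} (see also \cite{GNVW}), of the Cayley transform of
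$H_a$ around the point $p$. The flow would be an integer if that unitary did not
connect distant sectors. The error is quadratic, because a closed path of a few
steps that crosses both axes must make two long jumps. Some ingredients are
borrowed. Edge conductances were expressed through unitary functions of $H_a$ in
\cite{KRS}, and the reduction of edge traces to bulk traces by discarding a
commutator is from \cite{EGS}. The rounding of a compressed projection is also
used in \cite{BY}. The description of compactness of $[X,U]$ by cones is
Kasparov's lemma \cite{HR}; see \cite{CS} for the present context.

Section~\ref{sec:outline} derives Theorems \ref{thm1} and \ref{thm2} from six
lemmas. Five of them are proved in Section~\ref{sec:details}, and the one on the
index in the Appendix. Section~\ref{sec:wires} contains the proof of
Theorem~\ref{thm3}.

\section{Outline of the proof}\label{sec:outline}

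We write $H$ for $H_a$ or $H_B$, and set $R(z)=(H-z)^{-1}$, $W_t=\e^{-\im tH}$
and $J_j=[H,\Lambda_j]$. An operator $X$ is \emph{local} if
$|X(x,y)|\le C_n(1+|x-y|)^{-n}$ for all $n$. Let $\F$ be the class of smooth
functions on $\R$ whose derivatives of every order $\ge1$ are integrable. The
operators $R(z)$, $W_t$ and $f(H)$, $f\in\F$, are local
(Section~\ref{sec:details}).

For a unitary $w=f(H_a)$ with $f\in\F$, define the flow
\[
 \Phi(w)=\tr\Lambda_2(\Lambda_1-w\Lambda_1w^*).
\]
The Cayley transform
\[
 u=u(z)=(H-\bar z)(H-z)^{-1}=1+2\im\eta R(z)=\e^{\im\vartheta_z(H)},
 \qquad \vartheta_z(E)=2\arg(E-\bar z)\in(0,2\pi),
\]
has $\vartheta_z\in\F$ and
$\Lambda_1-u\Lambda_1u^*=2\im\eta R(z)J_1R(\bar z)$. Hence
\begin{equation}\label{flow}
 2\pi\sigma_E(z)=\lim_{a\to\infty}\Phi(u_a(z)),\qquad |u_B(z)|_m^2=4G_m(z).
\end{equation}

\begin{lemma}\label{lem:der}
Let $w_s=u(\lambda+\im s)$, $s>0$, or let $w_s=\e^{\im s\vartheta(H)}$ with real
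$\vartheta\in\F$. For $H=H_a$,
\begin{equation}\label{der}
 \frac{\mathrm d}{\mathrm ds}\Phi(w_s)
 =\tr\,[\Lambda_2,\dot w_sw_s^*]\,[\Lambda_1,w_s]\,w_s^* .
\end{equation}
As $a\to\infty$ the right side converges, locally boundedly in $s$, to the same
expression for $H_B$, which is continuous in $s$. In particular
$\Phi_B(\vartheta):=\lim_a\Phi(\e^{\im\vartheta(H_a)})$ exists and depends only
on $H_B$.
\end{lemma}

Let $\Q$ be the $C^*$-algebra of bounded operators $X$ with $[X,U]$ compact. For
unitary $w$ put $Y(w)=[w\Lambda_1w^*,\Lambda_2]$. The constants in the next
lemma depend at most on $m$, as indicated.

\begin{lemma}\label{lem:sector}
\begin{itemize}
\item[i)] For local $X_1,\dots,X_4$,
\[
 |\tr X_1[\Lambda_2,X_2]X_3[\Lambda_1,X_4]|
 \le C\max_k\norm{X_k}^2\,\max_k|X_k|_{12}^2 .
\]
\item[ii)] For bounded $X,X'$,
\[
 |XX'|_m\le C_m\bigl(\norm{X}\,|X'|_{2m}+|X|_{2m}\norm{X'}\bigr),\qquad
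 \norm{[X,U]}\le\frac Cm\norm X+C_m|X|_m .
\]
Moreover $X\in\Q$ if and only if $\chi_iX\chi_j$ is compact for all $m$ and all
distant $i,j$.
\item[iii)] For unitary $w$ we have $\norm{Y(w)}_2\le C|w|_{12}$. If $w\in\Q$,
then $Y(w)$ is compact. As $\norm{[w,U]}\to0$, also $\norm{Y(w)}\to0$.
\end{itemize}
\end{lemma}

Call a self-adjoint $\theta\in\Q$ \emph{admissible} if
$\norm{Y(\e^{\im\theta})}<\frac12$. This is the case for $\theta=2\pi P$, with
$P\in\Q$ a projection.

\begin{lemma}\label{lem:index}
There is an integer valued function $\N$ on the admissible operators, locally
constant in the norm topology, with the following properties.
\begin{itemize}
\item[i)] Let $\vartheta\in\F$ be real and $\theta=\vartheta(H_B)$. Then
$\Phi_B(\vartheta)$ lies within $\norm{Y(\e^{\im\theta})}_2^2$ of an integer,
which may be taken to be $\N(\theta)$ if $\theta$ is admissible.
\item[ii)] $\N(2\pi P)=\Ind(UPU^*,P)$ for every projection $P\in\Q$.
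\end{itemize}
\end{lemma}

\subsection{A single Fermi energy}

We prove Theorem~\ref{thm1}. By \eqref{flow} and Lemma~\ref{lem:der},
$2\pi\sigma_E(z)=\Phi_B(\vartheta_z)$ exists. The first inequality in
\eqref{main} follows from Lemmas \ref{lem:index}(i) and \ref{lem:sector}(iii).
Since $\eta(\partial_\eta u)u^*=\frac12(u-u^*)$, equation \eqref{der} gives
\[
 2\pi\eta\,\partial_\eta\sigma_E(z)
 =\tfrac12\tr u^*[\Lambda_2,u-u^*][\Lambda_1,u],\qquad u=u_B(z),
\]
and the second inequality follows from Lemma~\ref{lem:sector}(i). Part (ii)
holds because a continuous function of $\eta$ whose distance from $\Z$ tends to
zero must converge to an integer.

For (iii), let $P=P_\lambda$, $z_k=\lambda+\im\eta_k$, $u_k=u_B(z_k)$ and
$\theta_k=\vartheta_{z_k}(H_B)$. Lemma~\ref{lem:sector}(ii) and the hypothesis
give $\norm{[u_k,U]}\to0$. Let $\alpha(\e^{\im t})=|t|$ for $|t|\le\pi$. This is
a continuous function on the circle, so approximation by trigonometric
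polynomials gives $\norm{[\alpha(u_k),U]}\to0$. By the functional calculus,
\[
 \delta_k:=\theta_k-2\pi P=(1-2P)\alpha(u_k),\qquad
 [\delta_k,U]=(1-2P)[\alpha(u_k),U]-2[P,U]\alpha(u_k).
\]
In the strong topology, $u_k\to1-2E_\lambda$ and $\alpha(u_k)\to\pi E_\lambda$.
The first limit shows that $E_\lambda$ commutes with $U$, whence
$[P,U]E_\lambda=0$. As $[P,U]$ is compact, the second shows that
$\norm{[P,U]\alpha(u_k)}\to0$. Thus $\norm{[\delta_k,U]}\to0$.

For $0\le r\le1$ the operators $2\pi P+r\delta_k$ lie in $\Q$, and
$\e^{\im(2\pi P+r\delta_k)}=\e^{\im r\delta_k}$ with
$\norm{[\e^{\im r\delta_k},U]}\le\norm{[\delta_k,U]}$. For large $k$ they are
therefore all admissible, and
\[
 \N(\theta_k)=\N(2\pi P)=2\pi\sigma_B(\lambda).
\]
Lemmas \ref{lem:index}(i) and \ref{lem:sector}(iii) complete the proof. \qed

\subsection{The time average}

For $h\in C_0^\infty(\R)$, let $\tilde h\in C_0^\infty(\mathbb C)$ be an almost
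analytic extension. We take it supported in $\supp h+\im[-1,1]$, with
$\bar\partial\tilde h(z)=O(|\Im z|^n)$ for all $n$, where
$\bar\partial=\frac12(\partial_\lambda+\im\partial_\eta)$. The next lemma does
not use \eqref{H}.

\begin{lemma}\label{lem:abel}
Let $h=-\rho'$. The limit
\[
 \varphi(t)=\lim_{a\to\infty}\tr\Lambda_2h(H_a)(\Lambda_1-W_t\Lambda_1W_t^*)
\]
exists and is continuous and polynomially bounded in $t$. The limit
$\sigma_E[\rho,0]$ exists, $\sigma_E[\rho,T]=\Re\varphi(T)/T$ for $T>0$, and as
$\eta\downarrow0$
\begin{equation}\label{abel}
 4\eta^2\int_0^\infty\e^{-2\eta t}\varphi(t)\di t
 =\int\tilde h(\lambda+\im\eta)\,\sigma_E(\lambda+\im\eta)\di\lambda+O(\eta).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:cons}
Assume \eqref{H}. For every $m$, compact $I\subset\Delta$ and
$g\in C_0^\infty(\Delta)$:
\begin{itemize}
\item[i)] $G_m(\lambda+\im\eta)\to0$ as $\eta\downarrow0$, almost everywhere and
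in $L^1(I)$, and
$\int_0^1\int_IG_m(\lambda+\im\eta)\di\lambda\di\eta/\eta<\infty$;
\item[ii)] $|g(H_B)\e^{-\im tH_B}|_m^2=o(|t|)$ as $|t|\to\infty$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:add}
Assume \eqref{H} and $\supp h\subset\Delta$. Then, as $T\to\infty$,
\[
 \omega(T):=\sup_{0\le s,t\le T}|\varphi(s+t)-\varphi(s)-\varphi(t)|=o(T).
\]
\end{lemma}

We prove Theorem~\ref{thm2}(i). For almost every $\lambda\in\Delta$ all the
$|P_\lambda|_m$ are finite, so that $P_\lambda\in\Q$.
Lemma~\ref{lem:cons}(i) and Theorem~\ref{thm1} then give
$\sigma_E(\lambda)=\sigma_B(\lambda)$ almost everywhere, and by \eqref{main}
\[
 |\sigma_E(\lambda+\im\eta)-\sigma_B(\lambda)|
 \le C\int_0^\eta G(\lambda+\im s)\,\frac{\mathrm ds}{s}.
\]
The right side tends to zero in $L^1(I)$, and $\sigma_E(\cdot+\im\eta)$ is
continuous. So $\sigma_B$ is locally integrable, and \eqref{abel} converges to
$\int h\sigma_B$.

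It remains to pass from this Abel mean to $\varphi(T)/T$. Let
$\psi(t)=\varphi(t)-t\varphi(T)/T$. It has the same additivity defect as
$\varphi$, and $\psi(T)=0$. Let $S=\max_{[0,T]}|\psi|$. For $0\le t\le T$,
compare $2\psi(t)$ with $\psi(2t)$ and, if $2t>T$, compare $\psi(2t)$ with
$\psi(2t-T)+\psi(T)$. This gives $2S\le S+2\omega(T)$, that is
\[
 |\varphi(t)-t\varphi(T)/T|\le2\omega(T)\qquad(0\le t\le T).
\]
For $t>T$ we use the same inequality with $t$ and $T$ interchanged. Altogether
$|\psi(t)|\le2\omega(T)+2(t/T)\,\omega(t)$ for all $t\ge0$. With $2\eta=1/T$,
the left side of \eqref{abel} thus differs from $\varphi(T)/T$ by at most
\[
 \frac{2\omega(T)}T+2\int_0^\infty s\,\e^{-s}\,\frac{\omega(sT)}{T}\di s .
\]
This tends to zero by Lemma~\ref{lem:add} and dominated convergence. \qed

\subsection{The contribution of bound states}\label{sec:bound}

Theorem~\ref{thm2}(ii) follows by a dominated convergence argument like the
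alternate one in \cite[Section 2.3]{EGS}. Let $H=H_B$ and
$f_T(E)=T^{-1}\int_0^T\e^{\im tE}\di t$. By \eqref{gamma} below,
$\sigma_E[\rho,T]-\sigma_E[\rho,0]$ is the real part of the trace of a trace
class bulk operator. Evaluating this trace in an eigenbasis, we get
\[
 \sigma_E[\rho,T]-\sigma_E[\rho,0]=\sum_\lambda\rho'(\lambda)
 \Re\Bigl(\im\tr E_\lambda J_1\bigl(1-f_T(H-\lambda)\bigr)
 (1-E_\lambda)\Lambda_2E_\lambda\Bigr).
\]
The series is dominated by a multiple of \eqref{major}. As $T\to\infty$,
$f_T(H-\lambda)(1-E_\lambda)\to0$ strongly. Since $E_\lambda J_1E_\lambda=0$,
the real part tends to
\[
 \Re(\im\tr E_\lambda J_1\Lambda_2E_\lambda)
 =\Im\tr E_\lambda\Lambda_1H\Lambda_2E_\lambda .
\]
This proves (ii). \qed

We now check that \eqref{loc} implies our hypotheses. If $x$ and $y$ lie in
distant sectors, then
\begin{equation}\label{far}
 |x-y|\ge c_m(|x-p|+|y-p|).
\end{equation}
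So \eqref{loc} bounds $|P_\lambda|_m$ uniformly in $\lambda\in\Delta$. It also
implies that the spectrum in $\Delta$ is pure point \cite{EGS}. Choosing for $g$
suitable phases at the eigenvalues, we obtain
$\sum_\lambda|E_\lambda(x,y)|\le C(1+|x|)^\nu\e^{-\mu|x-y|}$. Finally
$(1-E_\lambda)\Lambda_2E_\lambda=[\Lambda_2,E_\lambda]E_\lambda$, so the sum
\eqref{major} is at most
\[
 \sum_x\Bigl(\sum_\lambda\norm{[\Lambda_2,E_\lambda]\delta_x}\Bigr)
 \sup_\lambda\norm{J_1E_\lambda\delta_x}
 \le C_n\sum_x(1+|x|)^{2\nu}\e^{-\mu|x_2|/2}(1+|x_1|)^{-n},
\]
which is finite for large $n$.

\section{Details of the proof}\label{sec:details}

We begin with some standard facts. By \eqref{short}, the iterated commutators
$\ad_{x_j}^nH$, $n\ge1$, are bounded uniformly in $a$. The resolvent identity
and Duhamel's formula give, for $n\ge1$,
\begin{equation}\label{ad}
 \norm{\ad_{x_j}^nR(z)}\le\frac{C_n}{|\Im z|^{2}}
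 \Bigl(1+\frac1{|\Im z|}\Bigr)^{n-1},\qquad
 \norm{\ad_{x_j}^nW_t}\le C_n|t|(1+|t|)^{n-1}.
\end{equation}
For $f\in\F$ we have
$f(E)-f(0)=\int\widehat{f'}(t)\,(\e^{\im tE}-1)(\im t)^{-1}\di t$, where the
Fourier transform $\widehat{f'}$ decays rapidly. Hence $f(H)$ is local. The
bounds are uniform in $a$ and depend only on $\sup|f|$ and on the $L^1$-norms of
the derivatives. By \eqref{far}, local operators have $|X|_m<\infty$ for all
$m$. By \eqref{edge}, $H_a\to H_B$ on the finitely supported vectors, which form
a common core. Thus $f(H_a)\to f(H_B)$ strongly for bounded continuous $f$.

Call $X$ \emph{$j$-confined} if
$|X(x,y)|\le C_n(1+|x-y|)^{-n}(1+|x_j|)^{-n}$ for all $n$. These operators form
an ideal in the algebra of local operators, and contain $J_j$ and all
commutators of $\Lambda_j$ with local operators. Two kinds of trace class
operators occur below.

\begin{itemize}
\item[(B)] The product of a $1$-confined and a $2$-confined operator has a
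kernel that decays rapidly in both variables. So does the commutator of a
$1$-confined operator with $\Lambda_2$. Suppose the factors depend on $a$, obey
uniform bounds and converge entrywise. Then the result converges in trace norm,
by dominated convergence and $\norm X_1\le\sum_{x,y}|X(x,y)|$.
\item[(E)] If $X$ is $1$-confined and its kernel is supported in
$x_2,y_2\ge-a$, then $\Lambda_2X$ and $X\Lambda_2$ have rapidly decaying
kernels, with bounds that depend on $a$.
\end{itemize}
Local factors may be cycled under the trace of such operators. For every local
function $X$ of $H_a$,
\begin{equation}\label{zero}
 \tr\Lambda_2[X,\Lambda_1]=0,
\end{equation}
because the operator is of type (E) and its diagonal vanishes.

\subsection{Proof of Lemma \ref{lem:der}}

Let $B=\dot ww^*$ and $X=\Lambda_1-w\Lambda_1w^*=[\Lambda_1,w]w^*$. Then
\[
 \dot X=-[B,w\Lambda_1w^*]=[B,X]-[B,\Lambda_1].
\]
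By (E) and \eqref{zero},
$\dot\Phi=\tr\Lambda_2[B,X]=\tr[\Lambda_2,B]X$, which is \eqref{der}. The last
trace is of type (B), which gives the convergence and the continuity. Finally
$\Phi(1)=0$. \qed

\subsection{Proof of Lemma \ref{lem:sector}}

For $m=12$ every quadrant consists of three sectors. We write $\Lambda_k(i)$ for
the value of $\Lambda_k$ on sector $i$. Four consecutive sectors lie in two
adjacent quadrants, so that one of $\Lambda_1$, $\Lambda_2$ is constant on their
union.

(i) The trace is the sum of the traces of the diagonal blocks, and each of these
is a finite sum of terms
\[
 \bigl(\Lambda_2(i_2)-\Lambda_2(i_3)\bigr)
 \bigl(\Lambda_1(i_4)-\Lambda_1(i_1)\bigr)\,
 \chi_{i_1}X_1\chi_{i_2}X_2\chi_{i_3}X_3\chi_{i_4}X_4\chi_{i_1}.
\]
Suppose that at most one step of the cycle $i_1,i_2,i_3,i_4,i_1$ joins distant
sectors. Then the other three steps confine all indices to four consecutive
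sectors, and the coefficient vanishes. Every remaining term contains two distant
blocks. We bound these in Hilbert--Schmidt norm and the other two factors in
operator norm.

(ii) Let $i,k$ be distant in the partition into $m$ sectors. In the partition
into $2m$ sectors, a half of $i$ and a half of $k$ have indices at least $3$
apart, so every sector is distant from one of them. Inserting that partition
between $X$ and $X'$ proves the first inequality.

Next let $U_m=\sum_j\e^{2\pi\im j/m}\chi_j$, so that $\norm{U-U_m}\le2\pi/m$.
The diagonal blocks of $[X,U_m]$ vanish, and the blocks between adjacent sectors
sum to an operator of norm at most $4\pi\norm X/m$. This proves the second
inequality. It also shows that $[X,U]$ is compact if all distant blocks are.
Conversely, for distant $i,j$ choose a continuous function $f$ on the circle
with $f(U)=1$ on sector $i$ and $f(U)=0$ on sector $j$. Then
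\begin{equation}\label{kasparov}
 \chi_iX\chi_j=\chi_i[f(U),X]\chi_j,
\end{equation}
which is compact for $X\in\Q$, by approximation of $f$ with trigonometric
polynomials.

(iii) With $m=12$,
\[
 Y(w)=\bigl[[w,\Lambda_1]w^*,\Lambda_2\bigr]
 =\sum_{i,j,k}\bigl(\Lambda_1(j)-\Lambda_1(i)\bigr)
 \bigl(\Lambda_2(k)-\Lambda_2(i)\bigr)\chi_iw\chi_jw^*\chi_k .
\]
As in (i), each non-zero term contains a distant block of $w$ or $w^*$. This
gives the first two claims. The last one follows from \eqref{kasparov} and the
same approximation. \qed

\subsection{Proof of Lemma \ref{lem:abel}}

Let $H=H_a$. For non-real $z,z'$ put
\[
 M(z)=\tr\Lambda_2R(z)J_1,\qquad \Gamma(z,z')=\tr\Lambda_2R(z)J_1R(z').
\]
By \eqref{zero}, $\tr\Lambda_2RJ_1R=0$ for $R=R(z)$. Together with
$[\Lambda_2,R]=RJ_2R$ this gives
\[
 M'(z)=\tr\Lambda_2R^2J_1=\tr[\Lambda_2,R]RJ_1=\tr RJ_2R^2J_1,
\]
a trace of type (B). By \eqref{ad} there is an $n$ such that, uniformly in $a$
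and $\Re z$, it is $O(|\Im z|^{-n})$ for $|\Im z|\le1$ and $O(|\Im z|^{-3})$ for
$|\Im z|\ge1$. For fixed $a$, $M(z)\to0$ as $|\Im z|\to\infty$. Integrating
along vertical rays, we find that $M(z)$ converges as $a\to\infty$, and that it
is $O(|\Im z|^{-n})$ for $|\Im z|\le1$, uniformly in $a$. Moreover
\begin{equation}\label{streda}
 \Gamma(z,z')=\frac{M(z)-M(z')}{z-z'}-\tr R(z')J_2R(z')R(z)J_1 .
\end{equation}
(For $z'=\bar z$ this expresses $\sigma_E(z)$ by bulk quantities, in the manner
of St\v reda's formula \cite{St}.) After increasing $n$ we obtain, uniformly in
$a$,
\begin{equation}\label{Gamma}
 |\Gamma(z,z-2\im\eta)|\le C|\Im z|^{-n}\qquad
 (-1\le\Im z\le\eta\le1,\ \Im z\ne0).
\end{equation}
Indeed $z'=z-2\im\eta$ has $|\Im z'|\ge|\Im z|$. If $\Im z<0$, the quotient in
\eqref{streda} is an average of $M'$ over a segment in the lower half-plane. If
$\Im z>0$, its denominator has modulus at least $\Im z$.

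The trace defining $\varphi$ equals $\int_0^t\gamma_a(s)\di s$, where
\begin{equation}\label{gamma}
 \gamma_a(t)=\im\tr\Lambda_2h(H)W_tJ_1W_t^*
 =\gamma_a(0)+\im\tr h(H)J_1W_t^*[\Lambda_2,W_t].
\end{equation}
By the Helffer--Sj\"ostrand formula,
$\gamma_a(0)=\frac\im\pi\int\bar\partial\tilde h(z)M(z)\di^2z$, and this
converges as $a\to\infty$. The other term is of type (B), with bounds polynomial
in $t$. The two terms of the anticommutator in \eqref{sigmaT} give complex
conjugate contributions, and the expression under the limit there is the time
average of $\Re\gamma_a$. This proves all claims except \eqref{abel}.

For real $E,E'$, apply the Cauchy--Pompeiu formula at the point $E$ to the
function $\tilde h(z)/(z-2\im\eta-E')$ on $D=\{\Im z<\eta\}$. The result is
\[
 \frac{2\eta\,h(E)}{E-E'-2\im\eta}
 =\frac{\im\eta}\pi\int_{\Im z=\eta}
   \frac{\tilde h(z)\di z}{(E-z)(E'-\bar z)}
 -\frac{2\eta}\pi\int_D
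   \frac{\bar\partial\tilde h(z)\di^2z}{(E-z)(E'-z+2\im\eta)} .
\]
The left side equals
$2\eta\int_0^\infty\e^{-2\eta t}\,\im h(E)\e^{-\im t(E-E')}\di t$. We let $E$
act as $H$ on the left of an operator $X$, and $E'$ as $H$ on its right. The
resulting identity holds for $X$ of finite rank by the spectral theorem, and
hence for bounded $X$ by weak approximation. Take $X=J_1$, multiply by
$\Lambda_2$ and take the trace. The integrals converge in trace norm by (E) and
\eqref{ad}, so that
\[
 2\eta\int_0^\infty\e^{-2\eta t}\gamma_a(t)\di t
 =\frac{\im\eta}\pi\int_{\Im z=\eta}\tilde h(z)\Gamma(z,\bar z)\di z
 -\frac{2\eta}\pi\int_D\bar\partial\tilde h(z)\Gamma(z,z-2\im\eta)\di^2z .
\]
By \eqref{Gamma}, the last term is $O(\eta)$ uniformly in $a$. We integrate by
parts on the left and let $a\to\infty$. \qed

\subsection{Proof of Lemma \ref{lem:cons}}

Let $H=H_B$, and let $X^\flat$ be the sum of the distant blocks of $X$, so that
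$|X|_m=\norm{X^\flat}_2$.

(i) We have $\eta R(z)=\int\kappa_\eta(E-\lambda)P_E\di E$ with
$\kappa_\eta(E)=\eta(E-\im\eta)^{-2}$. Choose $g_0\in C_0^\infty(\Delta)$ equal
to $1$ near $I$, and insert $1=g_0(E)+(1-g_0(E))$. The second part gives
$\eta f_z(H)$, where
\[
 f_z(E)=\int_E^\infty\frac{1-g_0(E')}{(E'-z)^2}\di E' .
\]
These functions belong to $\F$, with uniform bounds for $\lambda\in I$ and
$\eta\le1$. Therefore
\[
 G_m(z)^{1/2}\le
 \Bigl\lVert\int\kappa_\eta(E-\lambda)F(E)\di E\Bigr\rVert_2+C\eta,
 \qquad F(E)=g_0(E)P_E^\flat .
\]
By \eqref{H}, $F$ is a square integrable function with values in the
Hilbert--Schmidt class. The Fourier multiplier of $\kappa_\eta$ has modulus at
most $2\pi\eta|\xi|\e^{-\eta|\xi|}$. This bound is uniformly bounded, tends to
zero with $\eta$, and its square has integral $\pi^2$ with respect to
$\mathrm d\eta/\eta$. Plancherel's theorem gives the convergence in $L^1(I)$ and
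the finiteness of the double integral. Finally, $\kappa_\eta$ has integral zero
and $|\kappa_\eta|$ is $\pi$ times the Poisson kernel. So the convolution tends
to zero at every Lebesgue point of $F$.

(ii) Let $T\ge1$, $\eta=1/T$ and $|t|\le T$. The Cauchy--Pompeiu formula on the
strip $|\Im z|<\eta$ gives
\[
 g(H)W_t=\sum_\pm\frac{\pm1}{2\pi\im}\int_{\Im z=\pm\eta}
 \tilde g(z)\e^{-\im tz}R(z)\di z
 +\frac1\pi\int_{|\Im z|<\eta}\bar\partial\tilde g(z)\e^{-\im tz}R(z)\di^2z .
\]
Here $|\e^{-\im tz}|\le\e$. By (\ref{far}, \ref{ad}), $|R(z)|_m$ is bounded by a
power of $|\Im z|^{-1}$, so the last term is $O(1)$ in $|\cdot|_m$. Plancherel's
theorem and part (i) yield
\[
 \int_{-T}^T|g(H)W_t|_m^2\di t
 \le CT+CT^2\int_{\supp g}G_m(\lambda+\im/T)\di\lambda=o(T^2).
\]
Now choose $g_1\in C_0^\infty(\Delta)$ equal to $1$ on $\supp g$, and write
$g(H)W_t=g(H)W_s\cdot g_1(H)W_{t-s}$. Apply Lemma~\ref{lem:sector}(ii), square,
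and average over $s$ between $0$ and $t$. The last bound, for $2m$ and for both
$g$ and $g_1$, gives the claim. \qed

\subsection{Proof of Lemma \ref{lem:add}}

We abbreviate $h(H)$ by $h$, and similarly for other functions. The operators
$X_t=\Lambda_1-W_t\Lambda_1W_t^*$ satisfy $X_{s+t}=X_s+W_sX_tW_s^*$. Hence
\[
 \varphi(s+t)-\varphi(s)-\varphi(t)
 =\lim_{a\to\infty}\tr(W_s^*\Lambda_2W_s-\Lambda_2)hX_t
 =\tr W_{s+t}^*[\Lambda_2,W_s]\,h\,[\Lambda_1,W_t],
\]
where the last trace is of type (B) and refers to $H=H_B$. Choose
$g_1,g_2,g_3\in C_0^\infty(\Delta)$ with $g_1=1$ on $\supp h$ and $g_{k+1}=1$ on
$\supp g_k$, and put $V_r=g_3W_r$. We insert $1=g_2+(1-g_2)$ at the left end of
the trace.

In the term with $g_2$, each commutator stands, cyclically, between $g_2$ and
$h$. That term therefore equals
\[
 \tr(g_2W_{s+t}^*)[\Lambda_2,V_s]\,h\,[\Lambda_1,V_t].
\]
By Lemmas \ref{lem:sector}(i) and \ref{lem:cons}(ii) it is $o(T)$, uniformly in
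$0\le s,t\le T$.

The term with $1-g_2$ equals $\tr W_{s+t}^*[Y_2,W_s][Y_1,W_t]$, where
\[
 Y_1=h\Lambda_1(1-g_1)=-h[\Lambda_1,g_1],\qquad
 Y_2=(1-g_2)\Lambda_2g_1=(1-g_2)[\Lambda_2,g_1].
\]
This is a sum of four terms
$\pm\tr Y_2W_rY_1W_r^*=\pm\tr Y_2V_rY_1W_r^*$, with $r=0,s,t,s+t$. Since $Y_j$
is $j$-confined, we can write $Y_j=b_jZ_jb_j$ with $b_j=(1+x_j^2)^{-1}$ and
$Z_j$ bounded. So
\begin{equation}\label{four}
 |\tr Y_2V_rY_1W_r^*|\le C\,\norm{b_2V_rb_1}_2\,\norm{b_1W_r^*b_2}_2 .
\end{equation}
For $m=12$, the function $b_j$ is square summable outside the four sectors that
border the line $x_j=-\frac12$. The four sectors for $j=1$ are distant from the
four for $j=2$. Thus, for $0\le r\le2T$,
\[
 \norm{b_2V_rb_1}_2\le C(1+|V_r|_{12})=o(T^{1/2}).
\]
For the other factor, let $\chi$ be the indicator function of $|x_1|\le1+r$. By
\eqref{ad}, $\norm{b_1W_r^*x_1}\le C(1+r)$, and so
\[
 \norm{b_1W_r^*b_2}_2
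 \le\norm{\chi b_2}_2+C(1+r)\norm{x_1^{-1}(1-\chi)b_2}_2\le C(1+r)^{1/2}.
\]
Hence \eqref{four} is $o(T)$ as well. \qed

\section{Analysis of a system of wires}\label{sec:wires}

We prove Theorem~\ref{thm3}. The Hamiltonian consists of many disjoint wires,
each with a weak link of strength $\eps$ through which particles pass from the
first quadrant to the third. A wire contributes about $\eps^2$ to $\sigma_E$,
but only about $\eps^q$, up to logarithms, to
$\norm{\chi_iP_\lambda\chi_j}_q^q$. The wires meander more and more as they
leave the link, which makes their remaining contribution to these norms
negligible.

\subsection{The model}

For each $n\ge n_0$, with $n_0$ large, set
\[
 K=n^2,\qquad\eps=2^{-n},\qquad M=n4^n,\qquad
 \ell=2^{K+2}M,\qquad L=4\ell(2^K-1).
\]
Generation $n$ has $M$ wires, one for each $r=(4K-2)\ell+2^{K+2}i$ with
$0\le i<M$. The wire has three arms $\mathsf A,\mathsf B,\mathsf C$. Each is a
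union of $K$ rectangular \emph{pieces}, labeled by $0\le j<K$. In coordinates
centered at $o=(-r,r)$ they are
\begin{align*}
 \mathsf A_j&=(4j\ell,4(j+1)\ell]\times[0,2^j),\\
 \mathsf B_j&=(4j\ell,4(j+1)\ell]\times[-2^j,0)\qquad(j<K-1),\\
 \mathsf B_{K-1}&=(4(K-1)\ell,(4K-3)\ell]\times[-2^{K+1},0),\\
 \mathsf C_j&=(-2^j,0]\times[-8(j+1)\ell,-8j\ell),
\end{align*}
and $o$ is added to $\mathsf C_0$. The arms have $L$, $L$ and $2L+1$ sites. On a
wire, $\max(x_2,-x_1)-r$ lies in $[-2^{K+1},2^{K-1})$, so all wires of all
generations are disjoint.

Let $\Pi_1$ and $\Pi_3$ project onto the quadrants $\{x_1,x_2\ge0\}$ and
$\{x_1,x_2<0\}$. Only the arm $\mathsf A$ meets the first of these, which
contains its last $\ell$ columns. Only $\mathsf C$ meets the second, which
contains its last piece. No wire meets the quadrant $\{x_1\ge0>x_2\}$.

We run through $\mathsf A$ and $\mathsf B$ column by column, and through
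$\mathsf C$ row by row, in alternating directions. This gives three nearest
neighbor paths, starting at $o+(1,0)$, $o+(1,-1)$ and $o$. Joining the first two
at their starting points, we obtain \emph{path I}, with sites $1,\dots,L$ in
$\mathsf B$ and $L+1,\dots,2L$ in $\mathsf A$. The third is \emph{path II}. Let
$H_0$ be the sum of the adjacency matrices of the two paths. On the wire we put
\[
 H=H_0+V,\qquad
 V=\eps\bigl(|\delta_o\rangle\langle v|+|v\rangle\langle\delta_o|\bigr),\qquad
 v=\delta_L+\im\delta_{L+1}.
\]
Off the wires, $H_B$ is multiplication by $3$. We use Dirichlet boundary
conditions for $H_a$.

A path with $N$ sites has the eigenvalues $2\cos(\pi j/(N+1))$. With
$z=2\cos\kappa$ and $\psi(s)=\sin(\kappa s)/\sin\kappa$, its resolvent is the
symmetric matrix given by
\begin{equation}\label{green}
 R_0(t,s)=\psi(s)R_0(t,1)\quad(s\le t),\qquad
 R_0(t,1)=-\frac{\sin\kappa(N+1-t)}{\sin\kappa(N+1)} .
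\end{equation}
Suppose that $|\Re z|\le\frac54$, $|\Im z|\le1$, and that $z$ is at distance at
least $c/L$ from the spectrum of $H_0$. Then $\kappa(N+1)$ stays away from
$\pi\Z$, so that $|\sin\kappa(N+1)|\ge c'\e^{(N+1)|\Im\kappa|}$, and on both
paths
\begin{equation}\label{bounded}
 |R_0(t,s)|\le C.
\end{equation}
Here and below, constants do not depend on the wire.

\subsection{The Fermi projections}

For $k=\pi j/(2L+1)$ and $k'=\pi j'/(2L+2)$ we have
$(2L+2)(k-k')=k+\pi(j-j')$. Hence the eigenvalues of $H_0$ in $(-\sqrt2,\sqrt2)$
are simple, with spacings between $c/L$ and $C/L$. Let $E$ be the midpoint of
two consecutive ones, with $|E|\le\frac54$, and let $z=E+\im y$. By
\eqref{bounded} and $\norm{R_0\delta_s}^2=\Im R_0(s,s)/y$,
\[
 \norm{R_0(z)\delta_s}^2\le C\min\bigl(L,|y|^{-1},y^{-2}\bigr).
\]
(For $|y|<1/L$, compare with $y=1/L$.) The perturbation $V$ acts on three sites
and $\eps$ is small. By \eqref{bounded} and the resolvent identity, $E$ is not
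an eigenvalue of $H$, and
$\norm{R(z)-R_0(z)}_1\le C\eps\min(L,|y|^{-1},y^{-2})$. Integration over
$y\in\R$ gives
\begin{equation}\label{pert}
 \norm{P_E(H)-P_E(H_0)}_1\le C\eps\log L\le C2^{-n}n^2<1 .
\end{equation}
In particular the two projections have the same rank, so $H$ has exactly one
eigenvalue between consecutive midpoints. Thus for every $\lambda\in\Delta$ we
have $P_\lambda(H)=P_E(H)$ for some midpoint $E$. The direct sum of the
differences \eqref{pert} over all wires is bounded in $\norm\cdot_q$, uniformly
in $\lambda$, because $\sum_nn4^n(2^{-n}n^2)^q<\infty$ for $q>2$.

It remains to treat $P_E(H_0)$, which does not connect the two paths. Summing
the geometric series in its eigenfunction expansion gives
$|P_E(H_0)(t,s)|\le2/|t-s|$ for distinct sites of one path. All sites of a wire
are at distance at least $cK\ell$ from $p$. Two sites of one path in pieces
labeled $j\le j'$ are within $C\ell(1+j'-j)$ of each other. If they lie in
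distant sectors and $n$ is large, it follows that $j'-j\ge c_mK\ge2$. Along the
path they are then separated by a whole piece labeled $j'-1$, so that
$|t-s|\ge\ell2^{j'}$. Consequently
\[
 |P_E(H_0)|_m^2\le C\sum_{j'-j\ge c_mK}
 \frac{\ell2^j\cdot\ell2^{j'}}{(\ell2^{j'})^2}\le CK2^{-c_mK},
\]
which is summable over all wires. This proves the bound in (i), and
$P_\lambda\in\Q$ by Lemma~\ref{lem:sector}(ii). The index vanishes because
$P_\lambda UP_\lambda$ is a direct sum of finite square matrices.

\subsection{The edge conductance}

We evaluate $\Phi$ in the position basis. Since the fourth quadrant is
decoupled,
\[
 \lim_a\Phi(u_a)=\norm{\Pi_3u\Pi_1}_2^2=:D_+(z),\qquad
 \lim_a\Phi(u_a^*)=\norm{\Pi_1u\Pi_3}_2^2=:D_-(z),
\]
with $u=u_B(z)$. In particular $2\pi\sigma_E(z)=D_+(z)$. Both quantities are
sums over the wires. On one wire, let
$d=1-\eps^2\langle v,R_0v\rangle\langle\delta_o,R_0\delta_o\rangle$. The two
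blocks of $R(z)$ between the paths are
\[
 -\frac\eps d\,R_0|\delta_o\rangle\langle v|R_0
 \qquad\text{and}\qquad
 -\frac\eps d\,R_0|v\rangle\langle\delta_o|R_0 .
\]
As $H_0$ is real, the wire contributes to $D_+-D_-$ the amount
\[
 \frac{4\eta^2\eps^2}{|d|^2}\,\norm{\Pi_3R_0\delta_o}^2
 \bigl(\norm{\Pi_1R_0\bar v}^2-\norm{\Pi_1R_0v}^2\bigr).
\]
By \eqref{green}, the bracket equals $\norm{\Pi_1R_0\delta_1}^2$ times
\[
 |\psi(L)-\im\psi(L+1)|^2-|\psi(L)+\im\psi(L+1)|^2
 =4\Im\overline{\psi(L)}\psi(L+1)=4\eta\sum_{s=1}^L|\psi(s)|^2,
\]
where $\delta_1$ is the first site of path I. The last equality follows from
$\psi(s+1)+\psi(s-1)=z\psi(s)$ and $\psi(0)=0$. So every wire contributes a
non-negative amount, at every $z$.

Now take $\lambda\in\Delta$ and $\eta=1/L$, for a given generation $n$. On its
wires $|\Im\kappa|\le C/L$, so that $|\sin\kappa(N+1)|\le C$, and $|d|\le C$ by
\eqref{bounded}. Also $|\sin\kappa s|\ge|\sin(s\Re\kappa)|$, and $\Re\kappa$
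stays away from $\pi\Z$. Each of the three sums $\norm{\Pi_3R_0\delta_o}^2$,
$\norm{\Pi_1R_0\delta_1}^2$ and $\sum_s|\psi(s)|^2$ includes at least $L/8$
consecutive sites, and is therefore at least $cL$. We conclude that
\begin{equation}\label{lower}
 D_+(z)\ge D_+(z)-D_-(z)\ge cM\eps^2=cn\qquad(z=\lambda+\im/L).
\end{equation}
This proves the first claim in (ii).

For the time averages, note that \eqref{ad} gives
$\norm{\Pi_3u\delta_y}\le\min(1,C(\eta|y-p|)^{-2})$ for $y$ in the first
quadrant and $\eta\le1$, and the same for $u^*$. Hence $D_\pm\le C\eta^{-2}$.
Furthermore $\Re\tilde h(\lambda+\im\eta)=h(\lambda)+O(\eta^2)$. We apply
Lemma~\ref{lem:abel} to $H$, and also to $-H$, whose Cayley transform at
$-\bar z$ is $u(z)^*$. This gives
\[
 4\eta^2\int_0^\infty\e^{-2\eta t}\Re\varphi(\pm t)\di t
 =\frac1{2\pi}\int h(\lambda)D_\pm(\lambda+\im\eta)\di\lambda+O(1).
\]
By \eqref{lower}, neither $\Re\varphi(T)/T$ nor
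$\Re(\varphi(T)-\varphi(-T))/2T$ can be bounded above as $T\to\infty$. These are
the averages over $[0,T]$ and over $[-T,T]$. \qed

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix: the flow and the bulk index}

We prove Lemma~\ref{lem:index}. Let $\mathcal U$ be the group of unitaries that
differ from $1$ by a compact operator, with the norm topology. We use the
standard fact that $\pi_1(\mathcal U)\cong\Z$, the class of a loop which is
piecewise $C^1$ in trace norm being the winding number of its determinant.

For self-adjoint $\theta\in\Q$ and $0\le s\le1$ put
\[
 w_s=\e^{\im s\theta},\qquad A_s=\Lambda_2w_s\Lambda_1w_s^*\Lambda_2,\qquad
 V_s=\e^{-2\pi\im A_s}.
\]
Then $0\le A_s\le1$ and
\begin{equation}\label{AA}
 A_s-A_s^2=\Lambda_2Y(w_s)^*Y(w_s),\qquad V_s-1=k(A_s)(A_s-A_s^2),
\end{equation}
with $k$ continuous on $[0,1]$. By Lemma~\ref{lem:sector}(iii), $V_s$ is a path
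in $\mathcal U$, and $V_0=1$. If $\theta$ is admissible, then
$\norm{A_1-A_1^2}<\frac14$, so $-1$ is not in the spectrum of $V_1$. We close
the path by $V_1^{1-r}$, $0\le r\le1$, using the principal branch, and let
$\N(\theta)$ be the class of the resulting loop. It is locally constant, because
uniformly close loops are homotopic.

\medskip\noindent\emph{Proof of (i).}
First take $\theta_a=\vartheta(H_a)$. By (E), $A_s-A_0$ is $C^1$ in trace norm,
with trace $-\Phi(w_s)$. By Duhamel's formula $V_s-1$ is $C^1$ in trace norm,
and $\tr V_s^*\dot V_s=-2\pi\im\tr\dot A_s$. Hence
\[
 \det V_s=\e^{2\pi\im\Phi(w_s)} .
\]
It follows that $\Phi(w_1)-(2\pi\im)^{-1}\tr\log V_1$ is an integer, which is
$\N(\theta_a)$ if $\theta_a$ is admissible. An eigenvalue $\alpha$ of $A_1$
contributes at most $\min(\alpha,1-\alpha)\le2\alpha(1-\alpha)$ to the modulus
of the second term. That term is thus bounded by
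\[
 2\tr(A_1-A_1^2)=\norm{Y(w_1)}_2^2 .
\]

Now let $a\to\infty$. For each $s$, $A_s$ converges strongly to its bulk
counterpart, and $Y(w_s)=[[w_s,\Lambda_1]w_s^*,\Lambda_2]$ converges in trace
norm by (B). By \eqref{AA}, $V_s$ converges in norm. The convergence is uniform
in $s$, since the paths are uniformly Lipschitz. If $\theta=\vartheta(H_B)$ is
admissible, then for large $a$ so is $\theta_a$, and $\N(\theta_a)=\N(\theta)$.
Both claims follow in the limit.

\medskip\noindent\emph{Proof of (ii).}
The definition of $\N$ extends to matrices over $\Q$. The number $\N(2\pi P)$ is
invariant under norm continuous homotopies of the projection $P$ and additive
under direct sums. So it defines a homomorphism $K_0(\Q)\to\Z$.

We now use Paschke duality \cite{Pa} together with the theorem of Brown, Douglas
and Fillmore \cite{BDF}; see \cite[Chapters 2 and 5]{HR}. They state the
following. If $U$ is a unitary on a separable Hilbert space whose essential
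spectrum is the whole circle, and $\Q$ is its commutant modulo compact
operators, then the Fredholm index of $PUP$ defines an isomorphism
$K_0(\Q)\to\Z$. Our $U$ has this property. Hence there is an integer $c$ with
$\N(2\pi P)=c\Ind(UPU^*,P)$ for all $P$.

To find $c$, let $H_B$ be the Harper Hamiltonian with flux $2\pi/3$, and let $P$
be the projection onto its lowest band. Then $2\pi P=\vartheta(H_B)$ for some
$\vartheta\in\F$. With $\zeta=\e^{2\pi\im s}$, $w_s=\e^{2\pi\im sP}$ and
$P^\perp=1-P$, we have
\[
 [\Lambda_1,w_s]w_s^*=(1-\zeta)P\Lambda_1P^\perp+(1-\bar\zeta)P^\perp\Lambda_1P .
\]
Since $Y(w_1)=0$, part (i) and the integral of \eqref{der} give
\[
 \N(2\pi P)=\Phi_B(\vartheta)
 =2\pi\im\tr\bigl(P\Lambda_1P^\perp\Lambda_2P-P\Lambda_2P^\perp\Lambda_1P\bigr).
\]
The right side is $2\pi$ times the Kubo--St\v reda conductance. It equals
$\Ind(UPU^*,P)$ by \cite{ASS} or \cite[Appendix]{EGS}, and it is not zero
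\cite{TKNN}. Therefore $c=1$. \qed

\end{document}
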